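# Equidistribution and growth of heights for correspondences on Berkovich curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a correspondence on a curve over a non-archimedean field, with at least as many images as preimages. We prove, with no other hypothesis, that the averaged iterated images of every non-classical point converge. If $F$ is separable and preserves no probability measure, we determine the limit for every point, without averaging and with no condition on critical orbits. Over number fields, we prove that the average height along every infinite orbit of an irreducible correspondence of bidegree $(d,d)$ on $\mathbb P^1$ grows linearly, provided that at some place it preserves no probability measure. This applies to the matings of quadratic maps with the modular group.

## 1. Introduction

Brolin [Bro] showed that the iterated preimages of a point under a complex polynomial have a limit distribution. His theorem was extended to rational maps in [FLM] and [Lju]. Favre and Rivera-Letelier [FRL10] proved it over non-archimedean fields, where the limit is a measure on the Berkovich line.

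For complex correspondences, the case of two different degrees resembles that of maps [DS]. The case of equal degrees is harder. Dinh, Kaufmann and Wu [DKW] treated the correspondences that are not weakly modular, and obtained convergence from every point when no critical value is periodic. Matus de la Parra [MdlP] treated the matings of [BL], which are weakly modular, through a quasiconformal conjugacy with a rational map. Kaufmann, Luo and Zhou [KLZ] recently proved equidistribution of periodic points when some iterate is not weakly modular and no critical value is periodic.

Over non-archimedean fields, the results known to us in equal degrees concern Hecke correspondences [HMR], [GK] and groups of Möbius maps [DF]. Over number fields, canonical heights are available when the degrees differ [Ing], and Autissier [Aut] determined the growth of heights for Hecke correspondences. In this paper we study both questions for general correspondences.

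Let $K$ be an algebraically closed field of any characteristic, complete for a nontrivial non-archimedean absolute value. Let $X$ be a smooth connected projective curve over $K$, identified with its Berkovich analytification. The points of $X(K)$ are called *classical*, and we put $\mathbb H_X=X\setminus X(K)$.

A *correspondence* $F=g\circ f^{-1}$ on $X$ is given by a smooth projective curve $\Gamma$, possibly disconnected, and finite morphisms $f,g:\Gamma\to X$ of degrees $d_1,d_2$. It acts on Radon measures by $F_*=g_*f^*$. We study the probability measures
$$\nu_n^x=\frac1{d_1^n}(F_*)^n\delta_x .$$
For preimages, exchange $f$ and $g$.

We say that $F$ *preserves* a measure $\nu$ if $f^*\nu=g^*\nu$, and that $F$ is *elementary* if it preserves a probability measure. Weak modularity asks only for $f^*\nu_1=g^*\nu_2$ with two probability measures. If $d_1\ne d_2$, then $F$ is non-elementary.

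Let $\mathcal E$ be the set of classical points with finite forward orbit. Since $F(\mathcal E)\subset\mathcal E$, the limit
$$\alpha(x)=\lim_{n\to\infty}\nu_n^x(X\setminus\mathcal E)$$
exists. It equals $1$ if the forward orbit of $x$ avoids $\mathcal E$.

**Theorem 1.1.** *Let $F$ be non-elementary, with $d_1\geq d_2$. There is a probability measure $\mu$ on $X$, with no atom at any classical point, such that:*

1. *For every $\xi\in\mathbb H_X$ we have $\nu_n^\xi\to\mu$ weakly, and exponentially fast against piecewise affine functions.*
2. *If $f$ is separable, then $\mathcal E$ is finite, and for every classical $x\notin\mathcal E$ we have $\alpha(x)>0$ and*
$$\nu_n^x|_{X\setminus\mathcal E}\longrightarrow\alpha(x)\,\mu\quad\text{weakly}.$$

When $F$ is the inverse of a separable rational map, this recovers the equidistribution theorem of Favre and Rivera-Letelier. After averaging, we can drop the hypothesis that $F$ is non-elementary.

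**Theorem 1.2.** *Let $F$ be any correspondence with $d_1\ge d_2$. For every $\xi\in\mathbb H_X$, the measures $\frac1n\sum_{k<n}\nu_k^\xi$ converge weakly. The limit is independent of $\xi$, unless there is a bounded nonconstant function $\psi$ on $\mathbb H_X$, continuous for the path metric, with $\psi\circ f=\psi\circ g$.*

The map $z\mapsto1/z$ shows that the averaging is needed and that the limit can depend on $\xi$.

The definitions of $\mathcal E$ and $\alpha$ make sense over $\overline{\mathbb Q}$, and that of an elementary correspondence makes sense over $\mathbb C$. Let $h$ be the logarithmic Weil height.

**Theorem 1.3.** *Let $F$ be a correspondence on $\mathbb P^1$ over $\overline{\mathbb Q}$ such that $f$ and $g$ have the same degree on each component of $\Gamma$, and put $d=d_1=d_2$. Suppose that $F$ is non-elementary for some embedding of $\overline{\mathbb Q}$ in $\mathbb C$ or in some $\mathbb C_p$. Then $\mathcal E$ is finite, $\alpha>0$ outside $\mathcal E$, and there is $\lambda>0$ such that for every $x\in\mathbb P^1(\overline{\mathbb Q})$,*
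$$\frac1{d^n}\sum_{y\in F^n(x)}h(y)=\alpha(x)\,\lambda\, n+o(n),$$
*the sum being taken with multiplicities. In particular, every set $S$ of bounded height with $F(S)\subset S$ is finite.*

Finally, we decide when the hypothesis holds for the family of [BL] and [MdlP]. For $a\ne1$, the correspondence $\mathcal F_a$ sends $z$ to $J_a(w)$, where
$$z^2+zw+w^2=3,\qquad J_a(w)=\frac{(a+1)w-2a}{2w-(a+1)} .$$

**Theorem 1.4.**

1. *Over $K$ with $|6|=1$, the correspondence $\mathcal F_a$ is non-elementary if and only if $|a-1|<1$.*
2. *Over $\mathbb C$, it is non-elementary for every $a$ in the Klein combination locus $\mathcal K$.*

Thus Theorem 1.3 applies to $\mathcal F_a$ for every algebraic $a\in\mathcal K$.

### 1.1. Notes and references

The idea of obtaining a spectral gap from the equality case of the Cauchy–Schwarz inequality comes from [DKW], and Proposition 3.2 adapts it. The role of invariant measures is modelled on Furstenberg's theory of random matrix products.

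In Section 6 we use the regularization and energy inequality of [FRL06], and the forward-backward martingale argument known from the Carne–Varopoulos bound [Pey]. Part 2 of Theorem 1.4 is essentially in [KLZ], where these matings are shown to have an iterate that is not weakly modular. We include a short direct proof.

We do not treat periodic points or the classical points of elementary correspondences, and we do not classify elementary correspondences.

### 1.2. Organization

Section 2 recalls the potential theory we need. In Section 3 we prove the spectral gap and Theorem 1.4. In Section 4 we control the approach of orbits to the critical values and study $\mathcal E$. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6. The letter $C$ denotes constants that may change from line to line.

## 2. Preliminaries

### 2.1. Potential theory on curves

Let $Y$ be a smooth projective curve over $K$, and let $\rho$ be the path metric on each component of $\mathbb H_Y$. A *skeleton* is a finite graph $\Sigma$ of points of types 2 and 3 that contains the skeleton of a semistable model and is connected in each component of $Y$. The components of $Y\setminus\Sigma$ are open discs, and there is a retraction $r_\Sigma:Y\to\Sigma$.

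A *test function* is a continuous piecewise affine function on a skeleton, composed with $r_\Sigma$. Its Laplacian $\Delta\varphi$ is the finitely supported measure given by the sum of the outgoing slopes. Put
$$D(\varphi,\psi)=\int\varphi'\psi'\,d\rho=-\int\varphi\,d\Delta\psi,\qquad D(\varphi)=D(\varphi,\varphi).$$
By Cauchy–Schwarz, for $\xi,\xi'$ in the same component of $\mathbb H_Y$,
$$|\varphi(\xi)-\varphi(\xi')|^2\le\rho(\xi,\xi')\,D(\varphi).\tag{2.1}$$

For a finite morphism $f:Y\to X$, put $f^*\varphi=\varphi\circ f$ and $f_*\eta(x)=\sum_{f(w)=x}\deg_w(f)\,\eta(w)$. Both operations preserve continuity, and they define $f_*$ and $f^*$ on measures by duality. We use the following standard facts; see [Thu, Chapter 3] and [ABBR].

- Test functions form a vector lattice that is dense in the continuous functions. Every finitely supported measure on points of types 2 and 3, with mass zero on each component, is the Laplacian of a test function.
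- The operators $f^*$ and $f_*$ preserve test functions and commute with $\Delta$, and $f_*f^*=\deg f$.
- The preimage of a skeleton is a finite graph on which $f$ is piecewise linear. Outside a finite subset of this graph, $f$ multiplies lengths by the local degree.

By the last fact, for a function $u$ with square integrable derivative on a skeleton,
$$f^*\big((u')^2d\rho\big)=\big((u\circ f)'\big)^2d\rho.\tag{2.2}$$

### 2.2. Correspondences

Put $P\varphi=d_1^{-1}f_*g^*\varphi$, so that $P^n\varphi(x)=\int\varphi\,d\nu_n^x$. Since $D(\eta,f^*\varphi)=D(f_*\eta,\varphi)$, the operator $d_1^{-1}f^*f_*$ is an orthogonal projection for $D$. Hence
$$D(g^*\varphi-f^*P\varphi)=d_2D(\varphi)-d_1D(P\varphi).\tag{2.3}$$

The *random orbit* of $x$ is the Markov chain $(x_n)$ defined as follows. Put $x_0=x$, choose $w_n\in f^{-1}(x_{n-1})$ with probability $\deg_{w_n}(f)/d_1$, and put $x_n=g(w_n)$. The law of $x_n$ is $\nu_n^x$. We write $\mathbb P_x$ and $\mathbb E_x$ for probability and expectation.

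Throughout, $o\in X$ is a fixed point of type 2.

## 3. Non-elementary correspondences

### 3.1. The spectral gap

**Lemma 3.1.** *If $F$ is non-elementary, there is a test function $\eta$ on $\Gamma$ with $g_*\eta-f_*\eta\ge1$ on $X$. Over $\mathbb C$ the same holds with $\eta$ smooth.*

*Proof.* The measures $g^*\nu-f^*\nu$, with $\nu$ a probability measure, form a weakly compact convex set not containing $0$. By the Hahn–Banach theorem, some continuous function has integral at least $2$ against all of them. Approximate this function uniformly, and take $\nu=\delta_x$. ∎

**Proposition 3.2.** *Let $F$ be non-elementary with $d_1\ge d_2$. There are $C>0$, $\theta\in(0,1)$ and a probability measure $\mu$ such that, for every test function $\varphi$, every $\xi\in\mathbb H_X$ and every $n\ge0$,*
$$\Big|P^n\varphi(\xi)-\int\varphi\,d\mu\Big|\le C\theta^n\sqrt{(1+\rho(\xi,o))\,D(\varphi)}.\tag{3.1}$$

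*Proof.* We first show that $D(P^n\varphi)\le C\theta^{2n}D(\varphi)$. For $d_1>d_2$ this follows from (2.3).

Suppose $d_1=d_2=d$ and $D(\varphi)=1$. Let $m_k=((P^k\varphi)')^2d\rho$. Its mass $D_k=D(P^k\varphi)$ is nonincreasing in $k$. By (2.2), Cauchy–Schwarz and (2.3), the total variation of $g^*m_k-f^*m_{k+1}$ is at most
$$D(g^*P^k\varphi-f^*P^{k+1}\varphi)^{1/2}\,D(g^*P^k\varphi+f^*P^{k+1}\varphi)^{1/2}\le2d\sqrt{D_k-D_{k+1}}.$$
With $\eta$ as in Lemma 3.1, we get
$$ND_N\le\sum_{k<N}\int\eta\,d(g^*m_k-f^*m_k)\le2d\|\eta\|_\infty\Big(1+\sum_{k<N}\sqrt{D_k-D_{k+1}}\Big)\le4d\|\eta\|_\infty\sqrt N.$$
So $D_N\le1/2$ for some $N$ independent of $\varphi$, which gives the exponential decay.

The measure $\nu_1^o$ has finite support in $\mathbb H_X$. Hence (2.1) gives
$$|P^{n+1}\varphi(o)-P^n\varphi(o)|\le C\theta^n\sqrt{D(\varphi)}.$$
Thus $P^n\varphi(o)$ converges. The limit is a positive linear functional of $\varphi$, and it defines $\mu$. A further use of (2.1) gives (3.1). ∎

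### 3.2. The family $\{\mathcal F_a\}_a$

*Proof of Theorem 1.4.* Let $Q(z)=z^3-3z$. Here $\Gamma$ is the conic $z^2+zw+w^2=3$, with $f=z$ and $g=J_a\circ w$. The map $Q\circ z=Q\circ w$ is a Galois cover whose group $S_3$ permutes $z,w,-z-w$.

Suppose that $\mathcal F_a$ preserves a probability measure $\nu$. Then $f^*\nu=g^*\nu$ is invariant under the deck involutions of $z$ and $w$, which generate $S_3$. So it is the pull-back by $Q\circ z$ of a measure $\sigma$ of mass $1/3$. Pushing forward by $z$ and by $w$ gives
$$\nu=Q^*\sigma=(J_a)_*\nu.\tag{3.2}$$

*Part 1.* The matrix of $J_a$ has determinant $-(a-1)^2$. If $|a-1|\ge1$, then both $J_a$ and $Q$ have good reduction, and $\mathcal F_a$ preserves the Dirac mass at the Gauss point.

Let $|a-1|<1$, and suppose that (3.2) holds. In the coordinate $t=(z-1)/(a-1)$,
$$J_a(t)=\frac t{2t-1},\qquad Q+2=(a-1)^2t^2\big(3+(a-1)t\big).$$
Let $B_u$ be the open Berkovich disc of points where $t$ reduces to $u$.

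The map $Q$ has degree $2$ on the complement of $B_\infty$, so $\nu(B_\infty)\ge1/3$. It maps $B_{1/2}$ and $B_{-1/2}$ isomorphically onto the same disc, so $\nu(B_{1/2})=\nu(B_{-1/2})\le1/3$. Since $J_a$ exchanges $B_\infty$ and $B_{1/2}$, all three discs have mass $1/3$. So does $J_a(B_{-1/2})=B_{1/4}$. As $|6|=1$, these four discs are disjoint, a contradiction.

*Part 2.* For $a\in\mathcal K$ there are open sets $\Omega_Q,\Omega_J$ with union $\widehat{\mathbb C}\setminus\{1\}$, such that $Q$ is injective on $\Omega_Q$ and $\Omega_J\cap J_a(\Omega_J)=\emptyset$. Moreover $B=\widehat{\mathbb C}\setminus\Omega_J$ satisfies $\mathcal F_a(B)\subset B$ and $-2\notin B$; see [MdlP, §2.4].

By (3.2), $\nu(\Omega_Q)\le1/3$ and $\nu(\Omega_J)\le1/2$, so $\nu(\{1\})>0$. Since $Q(1)=Q(-2)$, also $\nu(\{-2\})>0$.

On the other hand, $f^{-1}(B)\subset g^{-1}(B)$, and both sets have mass $2\nu(B)$ for the measure $f^*\nu=g^*\nu$. The point $(z,w)=(-2,1)$ lies in their difference. Hence $\nu(\{-2\})=0$, a contradiction. ∎

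## 4. The exceptional set

In this section $f$ is separable.

### 4.1. Small discs along an orbit

Fix a skeleton $\Sigma\ni o$ of $X$, and a skeleton $\Sigma'$ of $\Gamma$ containing $f^{-1}(\Sigma)\cup g^{-1}(\Sigma)$. For a classical point $x$, let $x^{(t)}$ be the point at distance $t$ from $\Sigma$ on the path from $\Sigma$ to $x$. For any two points, let $(x|y)$ be the length of the common part of their paths from $\Sigma$. We use the same notation on $\Gamma$, relative to $\Sigma'$.

The map $f$ sends each component of $\Gamma\setminus\Sigma'$ into a component of $X\setminus\Sigma$. Hence for $w\in\Gamma(K)$ we have
$$f(w^{(t)})=f(w)^{(\ell_{f,w}(t))},$$
where $\ell_{f,w}$ is piecewise linear, its slopes are local degrees of $f$, and $0\le\ell_{f,w}(0)\le C$. The same holds for $g$.

**Lemma 4.1.** *There are a nonempty finite set $\mathcal C\subset X(K)$, containing the critical values of $f$, and a constant $\kappa\geq1$ with the following property. Let $s\ge1$ and $t\ge\kappa s$. Let $x\in X(K)$ satisfy $(x|c)\le s$ for all $c\in\mathcal C$, and write $f^{-1}(x)=\{w_1,\dots,w_{d_1}\}$. Then*
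$$F_*\delta_{x^{(t)}}=\sum_i\delta_{g(w_i)^{(t_i)}},\qquad\text{with }\ t-\kappa s\le t_i\le\kappa t.$$

*Proof.* By separability, some rational function $z$ on $\Gamma$ separates the points of a general fibre of $f$. Its discriminant $R_0$ is a nonzero rational function on $X$. Let $\mathcal C$ contain the critical values of $f$, the images under $f$ of the poles of $z$, and the zeros of $R_0$.

If $R$ is a rational function on $X$ with poles in $\mathcal C$, then
$$\log|R(y)|\le C\big(1+\max_{c\in\mathcal C}(y|c)\big).$$
Indeed, the slope of $\log|R|$ along the path from $\Sigma$ to $y$ is at most the number of poles in the disc lying ahead. We apply this to $1/R_0$ and to the coefficients of the characteristic polynomial of $z$.

The open disc $\{u:(u|w_i)>s\}$ is mapped by $f$ into $\{y:(y|x)>s\}$, where $(y|c)\le s$ for all $c\in\mathcal C$. So $|z|\le e^{Cs}$ on this disc. Since $|R_0(x)|\ge e^{-Cs}$, it follows that $|z(w_i)-z(w_j)|\ge e^{-Cs}$ for $i\ne j$.

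If $(w_i|w_j)>s$, the Schwarz lemma gives $|z(w_i)-z(w_j)|\le e^{Cs-(w_i|w_j)}$. In all cases, therefore, $(w_i|w_j)\le Cs$.

Consequently there is $C_1$ such that, for $t\ge C_1s$, the paths to the $w_i$ contain $d_1$ distinct preimages of $x^{(t)}$. These are all the preimages, and each has local degree one. So
$$t-C_1s\le\ell_{f,w_i}^{-1}(t)\le t.$$
The number $t_i=\ell_{g,w_i}(\ell_{f,w_i}^{-1}(t))$ then lies between $t-C_1s$ and $C+d_2t$. ∎

For the random orbit of a classical point $x$, put
$$\tau=\min\{k\ge0:x_k\in\mathcal C\},\qquad\tau_s=\min\{k\ge0:\max_{c\in\mathcal C}(x_k|c)>s\},$$
and $p(x)=\mathbb P_x(\tau=\infty)$.

Let $t\ge(n+1)\kappa s$. By Lemma 4.1, we can couple $(x_k)$ with the random orbit $(\xi_k)$ of $x^{(t)}$ so that
$$\xi_k=x_k^{(t_k)}\quad\text{with}\quad s\le t_k\le\kappa^kt,\qquad\text{for }k\le\min(n,\tau_s).\tag{4.1}$$
After that time the two orbits move independently.

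### 4.2. Close approaches to critical values

In the next two lemmas, $F$ is non-elementary and $d_1\ge d_2$.

**Lemma 4.2.** *For all $x\in X(K)$, $s\ge1$ and $k\ge0$,*
$$\mathbb P_x(\tau_s=k)\le C\big(s^{-1/2}+\theta^k\sqrt{k+1}\big).$$

*Proof.* Consider the test function
$$b(\xi)=\min\big(1,s^{-1}\max_{c\in\mathcal C}(\xi|c)\big).$$
It satisfies $b(o)=0$ and $D(b)\le|\mathcal C|/s$. By (3.1) with $n=0$, we have $\int b\,d\mu\le Cs^{-1/2}$.

Use (4.1) with $n=k$ and $t=(k+1)\kappa s$. If $\tau_s=k$, then $b(\xi_k)=1$. Therefore
$$\mathbb P_x(\tau_s=k)\le P^kb(x^{(t)})\le Cs^{-1/2}+C\theta^k\sqrt{t/s}.\qquad∎$$

For fixed $x$ and $k$, the events $\tau_s=k$ and $\tau=k$ coincide when $s$ is large. Hence
$$\sup_x\,\mathbb P_x(k\le\tau<\infty)\le\varepsilon_k:=C\sum_{j\ge k}\theta^j\sqrt{j+1}\longrightarrow0.\tag{4.2}$$

**Lemma 4.3.** *If $\varphi$ is continuous and $\int\varphi\,d\mu=0$, then $\mathbb E_x[\varphi(x_n);\tau=\infty]\to0$ for every $x\in X(K)$.*

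*Proof.* We may assume that $\varphi$ is a test function with $|\varphi|\le1$. Fix $k$, and use (4.1) with $s=n^4$ and $t=(n+1)\kappa s$.

The points $\xi_j$ with $j\le\min(k,\tau_s)$ are at distance $O_k(n^5)$ from $o$. By (3.1), $\mathbb E\,\varphi(\xi_n)\to0$, and for each $j<k$,
$$\mathbb E[\varphi(\xi_n);\tau_s=j]=\mathbb E[P^{n-j}\varphi(\xi_j);\tau_s=j]\longrightarrow0.$$
Thus $\mathbb E[\varphi(\xi_n);\tau_s\ge k]\to0$.

For large $n$ we have $\varphi(\xi_n)=\varphi(x_n)$ on the event $\tau_s\ge n$, and the events $\tau_s\ge k$ and $\tau\ge k$ coincide. By Lemma 4.2,
$$\mathbb P_x(k\le\tau_s<n)\le\varepsilon_k+C/n.$$
Together with (4.2), this gives
$$\limsup_{n\to\infty}\big|\mathbb E_x[\varphi(x_n);\tau=\infty]\big|\le3\varepsilon_k.$$
Now let $k\to\infty$. ∎

The next lemma involves only the Markov chain on classical points, so it is also valid over $\overline{\mathbb Q}$.

**Lemma 4.4.** *Suppose that $\sup_x\mathbb P_x(k\le\tau<\infty)\to0$ and that $p=0$ on $\mathcal E$. Then $\mathcal E$ is finite and $\alpha>0$ outside $\mathcal E$. Up to a null set, the event that $(x_n)$ never enters $\mathcal E$ is the increasing union of the events*
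$$G_m=\{x_j\notin\mathcal C\text{ for all }j\ge m\}.$$
*In particular $P^mp(x)\to\alpha(x)$.*

*Proof.* Choose $k$ such that the supremum is less than $1$. Then $p>0$ outside the finite set $\bigcup_{j<k}F^{-j}(\mathcal C)$. So $\mathcal E$ is finite.

A point $x\notin\mathcal E$ has infinite forward orbit, so with positive probability it reaches a point where $p>0$. Thus $\mathbb P_x(G_m)>0$ for some $m$. In particular every state in $\mathcal C\setminus\mathcal E$ is transient. So an orbit that avoids $\mathcal E$ almost surely meets $\mathcal C$ finitely often.

An orbit that enters $\mathcal E$ stays there. Since $p=0$ on $\mathcal E$, it almost surely meets $\mathcal C$ infinitely often. Finally, $\mathbb P_x(G_m)=P^mp(x)$. ∎

## 5. Equidistribution

### 5.1. The non-elementary case

*Proof of Theorem 1.1.* Part 1 is Proposition 3.2. For a classical point $c$, apply (3.1) with $n=0$ and $\xi=o$ to the function $\min(1,(\cdot|c)/s)$. This gives $\mu(\{c\})\le Cs^{-1/2}$ for all $s$, so $\mu(\{c\})=0$.

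We turn to part 2. If $x\in\mathcal E$, there is a continuous $\varphi$ with $\int\varphi\,d\mu=0$ that equals $1$ on the forward orbit of $x$. Lemma 4.3 then gives $p(x)=0$. By (4.2), Lemma 4.4 applies, so $\mathcal E$ is finite and $\alpha>0$ outside $\mathcal E$.

Now let $x$ be any classical point, and let $\varphi$ be continuous with $\int\varphi\,d\mu=0$. Lemma 4.3, applied to the finitely many points of $F^m(x)$, shows that $\mathbb E_x[\varphi(x_n);G_m]\to0$ for each $m$. By Lemma 4.4, it follows that $\mathbb E_x[\varphi(x_n);x_n\notin\mathcal E]\to0$. Since $\mathbb P_x(x_n\notin\mathcal E)\to\alpha(x)$, the theorem is proved. ∎

### 5.2. The elementary case

Assume that $F$ is elementary. Comparing masses shows that $f$ and $g$ have the same degree $e_i$ on each component $\Gamma_i$ of $\Gamma$. Put $d=\sum e_i$, and
$$A_n=\frac1n\sum_{k<n}P^k,\qquad\bar\nu_n=\frac1n\sum_{k<n}\nu_k^o.$$

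By (2.3), $P$ is a contraction for $D$. For a test function $\varphi$, the mean ergodic theorem in Hilbert space shows that $(A_n\varphi)$ is Cauchy for $D$. By (2.1),
$$A_n\varphi(\xi)-A_n\varphi(o)\quad\text{converges for every }\xi\in\mathbb H_X.\tag{5.1}$$

It remains to show that $A_n\varphi(o)$ converges. We will see that divergence would produce two measures preserved by $F$, and that two such measures force convergence.

**Lemma 5.1.** *Every cluster point $\nu$ of $(\bar\nu_n)$ satisfies $F_*\nu=d\,\nu$ and, for every test function $\eta$ on $\Gamma$,*
$$\Big|\int\eta\,d(f^*\nu-g^*\nu)\Big|\le C\sqrt{D(\eta)}.$$

*Proof.* The first assertion is clear. Choose a test function $c$ on $\Gamma$ with $\Delta c=f^*\delta_o-g^*\delta_o$. Put $u_0=0$ and
$$u_{k+1}=d^{-1}g_*(f^*u_k+c),\qquad q_k=f^*u_k+c-g^*u_{k+1}.$$
Then $\Delta u_k=\nu_k^o-\delta_o$ and $\Delta q_k=f^*\nu_k^o-g^*\nu_{k+1}^o$.

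Since $d^{-1}g^*g_*$ is an orthogonal projection,
$$D(q_k)=d\,D(u_k)-d\,D(u_{k+1})+2D(u_k,f_*c)+D(c).$$
The term $D(u_k,f_*c)=-\int f_*c\;d(\nu_k^o-\delta_o)$ is bounded. Therefore $\sum_{k<n}D(q_k)\le Cn$. Finally,
$$\int\eta\,d(f^*\bar\nu_n-g^*\bar\nu_n)=-\frac1n\sum_{k<n}D(\eta,q_k)+O(1/n),$$
and Cauchy–Schwarz gives the result. ∎

**Lemma 5.2.** *If $A_n\varphi(o)$ diverges for some test function $\varphi$, then $F$ preserves every cluster point $\nu$ of $(\bar\nu_n)$.*

*Proof.* Choose $n_j,m_j\to\infty$ with $|A_{n_j}\varphi(o)-A_{m_j}\varphi(o)|\to\gamma>0$. Put
$$\chi_j=\big|\big(A_{n_j}\varphi-A_{n_j}\varphi(o)\big)-\big(A_{m_j}\varphi-A_{m_j}\varphi(o)\big)\big|.$$
Then $D(\chi_j)\to0$, and $\chi_j\to0$ pointwise on $\mathbb H_X$.

On the other hand, $P$ is a contraction of $L^2(\nu)$, so $A_n\varphi$ converges in $L^2(\nu)$. Hence $\chi_j\to\gamma$ in $L^2(\nu)$.

Let $\eta$ be a test function on $\Gamma$ with $0\le\eta\le\gamma$, and put
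$$\eta_j=\min(\eta,\ f^*\chi_j+g^*\chi_j).$$
The difference $\eta-\eta_j\geq0$ is bounded both by $f^*(\gamma-\chi_j)^+$ and by $g^*(\gamma-\chi_j)^+$. So $\eta_j\to\eta$ in $L^1(f^*\nu)$ and in $L^1(g^*\nu)$.

Moreover, $D(\eta_j)$ is bounded, and $D(\eta_j,\zeta)=-\int\eta_j\,d\Delta\zeta\to0$ for every test function $\zeta$. Thus $\eta_j\to0$ weakly in the Hilbert space defined by $D$. By Lemma 5.1,
$$\int\eta\,d(f^*\nu-g^*\nu)=\lim_j\int\eta_j\,d(f^*\nu-g^*\nu)=0.$$
Such functions $\eta$ span a dense space, so $f^*\nu=g^*\nu$. ∎

**Lemma 5.3.** *If $F$ preserves two distinct probability measures, then there is a nonzero finite positive measure $m$, carried by $\mathbb H_X$, such that $\int P^n\varphi\,dm$ converges for every test function $\varphi$.*

*Proof.* Let $\sigma$ be the difference of the two measures. On each skeleton $\Sigma\ni o$, the Riesz representation theorem gives a unique $u\in H^1(\Sigma)$ with $u(o)=0$ and
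$$\int_\Sigma u'\zeta'\,d\rho=-\int\zeta\circ r_\Sigma\,d\sigma\qquad\text{for all }\zeta\in H^1(\Sigma).\tag{5.2}$$
By uniqueness these functions are compatible. They define a nonconstant function $u$ on the union of all skeleta.

Let $w,w'\in\Gamma_i$ be of type 2 or 3, and choose a test function $\zeta$ with $\Delta\zeta=\delta_w-\delta_{w'}$. By (5.2),
$$u(f(w))-u(f(w'))=\int u\,d\Delta f_*\zeta=\int\zeta\,df^*\sigma.$$
The same formula holds for $g$, and $f^*\sigma=g^*\sigma$. So there are constants $c_i$ with
$$u\circ g=u\circ f+c_i\quad\text{on }\Gamma_i.\tag{5.3}$$

Let $\varphi$ be a test function, and let $\Xi:\mathbb R\to\mathbb R$ be smooth and bounded. Take $\zeta=\varphi\,\Xi(u)$ in (5.2). For all sufficiently large $\Sigma$ we obtain
$$\Big|\int_\Sigma\varphi\,\Xi'(u)\,(u')^2d\rho\Big|\le C_\varphi\|\Xi\|_\infty,\tag{5.4}$$
where $C_\varphi=2\|\varphi\|_\infty+\int|\varphi'u'|\,d\rho$ does not depend on $\Sigma$.

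Fix a smooth compactly supported function $\chi\ge0$ on $\mathbb R$ with $\chi(0)>0$. On the union of all skeleta, put
$$m_t=\chi(u-t)\,(u')^2d\rho\qquad(t\in\mathbb R).$$
By (5.4) with $\varphi=1$, these measures have uniformly bounded mass. Each is therefore carried by a countable union of skeleta. Also $m_0\ne0$, since $u$ is nonconstant and $u(o)=0$.

Consider the bounded continuous function $G(t)=\int\varphi\,dm_t$. For a smooth compactly supported function $\beta$, apply (5.4) with $\Xi=\chi*\beta$ and let $\Sigma$ increase. This gives
$$\Big|\int\beta'(t)G(t)\,dt\Big|\le C_\varphi\|\chi\|_{L^1}\|\beta\|_\infty.$$
So $G$ has bounded variation, and it has limits $G(\pm\infty)$.

By (2.2) and (5.3), $f^*m_t=g^*m_{t+c_i}$ on $\Gamma_i$. Hence $F_*m_t=\sum_ie_i\,m_{t+c_i}$, and
$$\int P^n\varphi\,dm_0=\mathbb E\,G(S_n),$$
where $S_n$ is the random walk on $\mathbb R$ that takes the step $c_i$ with probability $e_i/d$.

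If all $c_i$ vanish, this sequence is constant. If the mean step is nonzero, it tends to $G(+\infty)$ or $G(-\infty)$. In the remaining case it tends to $\frac12(G(+\infty)+G(-\infty))$, by the central limit theorem. So $m=m_0$ has the required property. ∎

*Proof of Theorem 1.2.* By Theorem 1.1 we may assume that $F$ is elementary. Suppose that $A_n\varphi(o)$ diverges for some test function $\varphi$. Then $(\bar\nu_n)$ has two distinct cluster points, and $F$ preserves both by Lemma 5.2.

Let $m$ be given by Lemma 5.3. Then $\int A_n\varphi\,dm$ converges. So does $\int(A_n\varphi-A_n\varphi(o))\,dm$, by (5.1) and bounded convergence. Hence $A_n\varphi(o)$ converges, a contradiction.

By (5.1), the limit $\psi(\xi)=\lim A_n\varphi(\xi)$ now exists for every $\xi\in\mathbb H_X$ and every test function $\varphi$. This proves the weak convergence.

The function $\psi$ is bounded, and it is $\frac12$-Hölder by (2.1). Since $PA_n\varphi-A_n\varphi\to0$ both uniformly and for $D$, equation (2.3) gives
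$$D(g^*A_n\varphi-f^*PA_n\varphi)\longrightarrow0.$$
So $\psi\circ g-\psi\circ f$ is constant on each $\mathbb H_{\Gamma_i}$. The functions $\psi\circ g$ and $\psi\circ f$ have the same supremum there, so the constant is zero. If the limit measure depends on $\xi$, then $\psi$ is nonconstant for some $\varphi$. ∎

## 6. Growth of heights

Let $F$ be as in Theorem 1.3. Let $\eta$ be given by Lemma 3.1 at a place where $F$ is non-elementary.

The set $\mathcal C$ of Lemma 4.1 is defined algebraically and can be enlarged freely. We fix one such set $\mathcal C\subset\mathbb P^1(\overline{\mathbb Q})$ for all places, with $\infty\in\mathcal C$, and define $\tau$ and $p$ as before.

### 6.1. Orbits spread out

**Lemma 6.1.** *There are $C$ and $\theta<1$ such that $\mathbb P_x(x_m=y,\ \tau\ge m)\le C\theta^m$ for all algebraic $x,y$ and all $m$.*

*Proof.* For a path $(w_1,\dots,w_m)$ from $x$ to $y$, put
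$$U=\sum_{j=1}^m\Big(\eta(w_j)-\frac{f_*\eta(x_{j-1})}d\Big),\qquad V=\sum_{j=1}^m\Big(\eta(w_j)-\frac{g_*\eta(x_j)}d\Big).$$
Then $U-V\ge m/d-C$. So for large $m$, either $U\ge m/(3d)$ or $V\le-m/(3d)$.

For the random orbit of $x$, the sum $U$ is a martingale with bounded increments. For the random orbit of $y$ under $F^{-1}$, the same is true of $V$, summed in reverse order. By the Azuma–Hoeffding inequality, the first event has exponentially small forward probability, and the second has exponentially small backward probability.

A path with $\tau\ge m$ has forward probability $d^{-m}$, which is at most its backward probability. Adding the two bounds proves the lemma. ∎

Summing over $y\in\mathcal C$ gives $\mathbb P_x(\tau=m)\le C\theta^m$. Summing over a finite forward orbit gives $p=0$ on $\mathcal E$. So Lemma 4.4 applies: $\mathcal E$ is finite, $\alpha>0$ outside $\mathcal E$, and $P^jp\to\alpha$.

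### 6.2. The constant $\lambda$

Let $k$ be a number field over which $f$, $g$, the components of $\Gamma$ and the points of $\mathcal C$ are defined. For a place $v$ of $k$, put $N_v=[k_v:\mathbb Q_v]/[k:\mathbb Q]$. Heights and intersection numbers are normalized so that they do not change when $k$ is enlarged.

We use the arithmetic Hodge index theorem of Faltings and Hriljac, in its adelic form [YZ]: *on a geometrically connected smooth projective curve over $k$, the intersection form is negative semidefinite on integrable adelic line bundles of degree zero.*

Let $\bar L_0$ be $\mathcal O(1)$ with its standard metrics. Its height function is $h$, and $\bar L_0^2=0$. Its curvature $\omega_v$ is the Dirac mass at the Gauss point when $v$ is finite, and the uniform measure on the unit circle when $v$ is infinite.

Using the norm $\operatorname{Nm}_f$ along $f$, define
$$\bar L_{n+1}=d^{-1}\operatorname{Nm}_f(g^*\bar L_n).$$
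These are semipositive adelic $\mathbb Q$-line bundles of degree one. The height function of $\bar L_n$ is $P^nh$.

The difference $\bar L_1-\bar L_0$ is the trivial bundle with metrics $\|1\|_v=e^{-\phi_v}$. The $\phi_v$ are continuous, they are test functions for finite $v$, and they vanish outside a finite set $S$ of places containing the infinite ones. Then $\bar L_n-\bar L_0$ corresponds to the functions
$$\psi_{n,v}=\sum_{j<n}P^j\phi_v.$$
The curvature of $\bar L_n$ at $v$ is the probability measure $\omega_{n,v}=\omega_v+\Delta\psi_{n,v}$. For a finitely supported, Galois invariant probability measure $Z$,
$$\int P^nh\,dZ=\int h\,dZ+\sum_{v\in S}N_v\int\psi_{n,v}\,dZ.\tag{6.1}$$
Put
$$H_n=\bar L_n\cdot\bar L_0=\sum_{v\in S}N_v\int\psi_{n,v}\,d\omega_v.$$

**Lemma 6.2.** *The limit $\lambda=\lim H_n/n$ exists and is positive. Moreover $P^nh\le h+H_n+\log2$.*

*Proof.* Comparing Laplacians and integrals against $\omega_v$ gives
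$$\psi_{n,v}(z)-\int\psi_{n,v}\,d\omega_v=\int\log\frac{|z-y|_v}{\max(1,|z|_v)\max(1,|y|_v)}\,d\omega_{n,v}(y).$$
The right side is at most $\log2$ for infinite $v$, and at most $0$ for finite $v$. So the subadditive sequence $\sum_vN_v\sup\psi_{n,v}$ lies between $H_n$ and $H_n+\log2$. This gives the existence of the limit and, by (6.1), the upper bound.

For positivity, put $\bar M_j=g^*\bar L_j-f^*\bar L_{j+1}$. It has degree zero on each component of $\Gamma$. The projection formula gives $g^*\bar L_j\cdot f^*\bar L_{j+1}=d\,\bar L_{j+1}^2$, and hence
$$-\bar M_j^2=d\,(\bar L_{j+1}^2-\bar L_j^2).$$
Since $(\bar L_n-\bar L_0)^2\le0$, we obtain
$$-\sum_{j<n}\bar M_j^2=d\,\bar L_n^2\le2dH_n.\tag{6.2}$$

Let $v$ be the place at which $\eta$ is defined. After approximating $\eta$, rescaling it and enlarging $k$, we may assume that it is a smooth or model function defined over $k_v$. It then defines an integrable adelic metric $\bar{\mathcal O}(\eta)$ on the trivial bundle of $\Gamma$. By Lemma 3.1,
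$$\sum_{j<n}\bar M_j\cdot\bar{\mathcal O}(\eta)=N_v\sum_{j<n}\int\eta\,d(g^*\omega_{j,v}-f^*\omega_{j+1,v})\ge N_v(n-C).$$
By the Hodge index theorem, Cauchy–Schwarz applies to the intersection form. With (6.2), it bounds the left side by $C\sqrt{nH_n}$. Hence $\lambda>0$. ∎

### 6.3. The height along an orbit

We now pass from $H_n$ to the orbit of a single point. We have no spectral gap at the places where $F$ is elementary, and we use the product formula instead.

**Lemma 6.3.** *For every algebraic $x$, we have $\liminf P^Nh(x)/N\ge\lambda\,p(x)$.*

*Proof.* Assume $p(x)>0$, and enlarge $k$ so that $x\in\mathbb P^1(k)$. Constants may now depend on $x$. For large $N$, put
$$m=\lceil\sqrt N\rceil,\qquad n=N-m,\qquad s=N^3,\qquad r=e^{-N^5}.$$

Let $Z$ be the law of $x_m$ conditioned on $\tau>m$. It is Galois invariant and does not charge $\infty$. By Lemmas 6.1 and 6.2,
$$\max_zZ(\{z\})\le C\theta^m,\qquad\int P^jh\,dZ\le C(m+j)\quad(j\ge0).\tag{6.3}$$

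For $v\in S$, define $Z_v$ by replacing each $\delta_z$ in $Z$ with the uniform measure on the circle of centre $z$ and radius $r$. For finite $v$, this means the Dirac mass at the Berkovich point of the corresponding disc. For $v\notin S$, define $Z_v$ in the same way with radius $1$.

*Step 1: for $v\in S$, we have $\int\psi_{n,v}\,d(Z_v-\omega_v)=o(N)$.*

The energy
$$I_v(\sigma)=-\iint\log|y-y'|_v\,d\sigma(y)\,d\sigma(y')$$
is a nonnegative quadratic form on measures of mass zero with continuous potential [FRL06]. The averaged kernel between the regularizations of $z$ and $z'$ is at most $-\log|z-z'|_v$ when $z\ne z'$. When $z=z'$, it equals minus the logarithm of the radius.

Expand $I_v(Z_v-\omega_v)$ and sum over all places. The terms $\log|z-z'|_v$ cancel by the product formula. By (6.3), what remains gives
$$\sum_vN_v\,I_v(Z_v-\omega_v)\le2\int h\,dZ+2\log2+C\theta^m\log\frac1r\le Cm.$$
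Each summand is nonnegative, so $I_v(Z_v-\omega_v)\le Cm$ for $v\in S$. Also
$$I_v(\omega_{n,v}-\omega_v)=-\int\psi_{n,v}\,d(\omega_{n,v}-\omega_v)\le Cn.$$
By Cauchy–Schwarz, the integral in question is $O(\sqrt{mn})=o(N)$.

*Step 2: for $v\in S$, we have $\int\psi_{n,v}\,d(Z_v-Z)=o(N)$.*

Let $(y_j)$ be the random orbit with initial law $Z$. Let $\tau_s$ be the first time at which its chordal distance $\operatorname{dist}_v$ to $\mathcal C$ is less than $e^{-s}$. For finite $v$, this is the definition of Section 4.1, with $\Sigma$ reduced to the Gauss point.

The probability that $(y_j)$ ever meets $\mathcal C$ is at most $\mathbb P_x(m<\tau<\infty)/p(x)$, which tends to $0$. For $j<n$ and $c\in\mathcal C$, the law of $y_j$ is Galois invariant. So Liouville's inequality and (6.3) give
$$\mathbb E\big[-\log\operatorname{dist}_v(y_j,c);\ y_j\ne c\big]\le CN.$$
By Markov's inequality,
$$\mathbb P(\tau_s<n)\le o(1)+CnN/s=o(1).$$

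We couple $(y_j)$ with a random orbit $(y_j')$ of initial law $Z_v$. If $v$ is finite, use (4.1). For large $N$ it gives $\phi_v(y_j')=\phi_v(y_j)$ for all $j\le\min(n,\tau_s)$.

If $v$ is infinite, the branches of $F$ are single valued on the ball of centre $y$ and radius $\frac12\operatorname{dist}_v(y,\mathcal C)$. Their spherical derivative there is at most $C/\operatorname{dist}_v(y,\mathcal C)$. Following the same branches for both orbits, we get
$$\operatorname{dist}_v(y_j,y_j')\le(Ce^s)^nr=o(1)\qquad\text{for }j\le\min(n,\tau_s).$$
Since $\phi_v$ is uniformly continuous, $\phi_v(y_j')-\phi_v(y_j)=o(1)$ uniformly for these $j$.

In both cases the integral in question has absolute value at most $o(n)+Cn\,\mathbb P(\tau_s<n)=o(N)$.

By (6.1) and the two steps, $\int P^nh\,dZ\ge H_n-o(N)$. Since $h\ge0$, we conclude that
$$P^Nh(x)\ge\mathbb P_x(\tau>m)\int P^nh\,dZ\ge p(x)\,\lambda N-o(N).\qquad∎$$

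*Proof of Theorem 1.3.* The assertions on $\mathcal E$ and $\alpha$ were proved in Section 6.1, and $\lambda>0$ by Lemma 6.2.

Fix $j$ and write $P^Nh(x)=\int P^{N-j}h\,d\nu_j^x$. Apply Lemmas 6.2 and 6.3 to the finitely many points of $F^j(x)$, and note that $P^{N-j}h$ is bounded on $\mathcal E$. This gives
$$\lambda\,P^jp(x)\le\liminf_{N\to\infty}\frac{P^Nh(x)}N\le\limsup_{N\to\infty}\frac{P^Nh(x)}N\le\lambda\,\nu_j^x(\mathbb P^1\setminus\mathcal E).$$
As $j\to\infty$, both ends tend to $\lambda\,\alpha(x)$.

Finally, a set of bounded height that is mapped into itself by $F$ contains no point with $\alpha>0$. It is therefore contained in the finite set $\mathcal E$. ∎
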